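\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\half}{\tfrac12}

\title{Splay Trees, Interval Chains,\\ and a Short Proof of Pettie's Deque Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettie proved that $m$ deque operations on an $n$-node splay tree take $O((m+n)\alpha^*(m+n))$ time,
where $\alpha^*$ is the iterated inverse-Ackermann function. We give a short, self-contained proof of
this theorem, in the slightly sharper form $O(n+m\alpha^*(m))$. The idea is to classify rotations by
the times at which their keys are deleted, and to charge runs of rotations to a small, fixed family of
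triples of instants. The argument works on the splay tree itself. It needs neither bounds on
Davenport-Schinzel sequences nor Sundar's analysis of cascades.
\end{abstract}

\section{Introduction}

The {\em splay tree} of Sleator and Tarjan~\cite{ST85} is a binary search tree that keeps no balance
information. Each accessed node is moved to the root by double rotations, called {\em zig-zig} and
{\em zig-zag} steps, followed by at most one single rotation. The {\em dynamic optimality} conjecture
asserts that this rule is within a constant factor of every other way of maintaining a binary search
tree. Chmel et al.~\cite{CHH26} recently proved it up to a factor of
$O(\log\log n\cdot(\log\log\log n)^2)$. The remaining gap is visible even on very simple inputs, such
as those that only touch the two ends of the tree.

\begin{description}
\item[Deque Conjecture] (Tarjan~\cite{Tar85}.) A {\em push} creates a new root whose right subtree is
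the old tree. A {\em pop} splays the smallest key and then removes it. {\em Inject} and {\em eject} are
their mirror images. The conjecture is that any $m$ such operations, applied to any $n$-node tree,
take $O(m+n)$ time.
\end{description}

Sundar~\cite{Sundar92} came within a factor of $\alpha(m+n)$ of the conjecture, and
Pettie~\cite{Pettie08} lowered the factor to $\alpha^*(m+n)$. To our knowledge this is still the best
bound, and Pettie's proof is the only one in the literature.

That proof has several layers. The operations are divided into phases and translated into halving path
compressions. These are generalized to compression systems with two kinds of nodes, which recursively
spawn further systems. The spawned systems are transcribed into an $abababa$-free sequence, and the
resulting three-parameter recurrence is solved using Sundar's bounds and the theorem of Agarwal, Sharir,
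and Shor~\cite{ASS89}. Finally, the argument is adapted to allow pushes.

\paragraph{Our Contributions.}
We prove Pettie's theorem, for all four operations and an arbitrary initial tree, by a direct count that
relies on no outside result. Divide time into epochs and consider the keys that an epoch visits but
that are popped in later epochs. These keys form a path, which we cut into short pieces. If the keys of
a piece are popped in only a few different epochs, they pay for most of its rotations themselves. If
they are popped in many epochs, the piece is charged to a triple of instants that separates them. The
heart of the proof is Lemma~\ref{lem:triple}, a two-paragraph argument showing that no triple is charged
often. It takes the place of the spawned systems and their transcription. The one Ackermann-type
induction, Lemma~\ref{lem:chains}, concerns only sets of integers. There are no phases, and insertions
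require no separate analysis.

\paragraph{Related Work.}
Two parts of our plan come from Pettie~\cite{Pettie08}. One is to use epochs whose length is a function
of $\alpha$ and to recurse inside them, which is the source of $\alpha^*$. The other is to treat the nodes
touched in an epoch as a single path. Lemma~\ref{lem:triple} also owes its starting point to his
observation that the paths of two epochs can interleave only in limited ways.
Lemma~\ref{lem:chains} is a weak form of a theorem of Alon, Kaplan, Nivasch, Sharir, and
Smorodinsky~\cite{AKNSS08} on stabbing {\em interval chains} with triples, and the proof we include
follows their recursion. Nivasch~\cite{Nivasch10} used similar recursions to bound Davenport-Schinzel
sequences. The view of a pop as a halving of the spine is standard~\cite{Tar85,Lucas91,Sundar92}, and
our {\em arcs} are chords of the triangulation that Sleator, Tarjan, and Thurston~\cite{STT88} associate
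with a binary tree.

The deque conjecture is known to hold when there are no ejects~\cite{Tar85,Elmasry04}; see
Kakimura and Terai~\cite{KT26} for recent work on the constant in the related sequential access theorem.
Chalermsook et al.~\cite{CGKMS15} used forbidden submatrices to obtain a quasilinear deque bound for the
Greedy search tree.

\paragraph{Organization.}
Section~\ref{sect:arcs} collects the facts about splaying that we need. Section~\ref{sect:not} defines
the slowly growing functions and constructs the family of triples. Section~\ref{sect:epochs} analyzes
one division of time into epochs, and Section~\ref{sect:deque} combines $O(\alpha^*(m))$ such divisions
to prove the theorem.

\section{Deque Operations, Links, and Arcs}\label{sect:arcs}

We identify nodes with their keys and regard every insertion as creating a new key. The {\em left spine}
is the path from the root to the smallest key, and the {\em right spine} is the path to the largest.
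A pop {\em visits} the keys on the left spine and an eject visits those on the right spine. Pushes and
injects visit nothing.

Suppose a pop visits $v_0<v_1<\cdots<v_h$, where $v_h$ is the root. The net effect of splaying and
deleting $v_0$ is to rotate the edges $(v_1,v_2),(v_3,v_4),\ldots$ and to replace $v_0$ by its right
subtree. In particular, $v_1,v_3,v_5,\ldots$ end up consecutive on the left spine. We call the triples
\[
(v_1,v_2,v_3),\quad (v_3,v_4,v_5),\quad (v_5,v_6,v_7),\quad\ldots
\]
the {\em links} of the pop. The links of an eject are defined symmetrically. We always write a link as
$(a,b,c)$ with $a<b<c$ and call $b$ its {\em middle key}. A segment of $w$ keys of the visited spine
contains at least $(w-3)/2$ links. Hence $m$ operations take time proportional to $m$ plus the number of
their links, and it suffices to count links.

\begin{definition}
Two keys $a<c$ in the tree form an {\em arc} if the keys strictly between them are exactly the keys of
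some subtree, possibly empty. Those keys are {\em under} the arc.
\end{definition}

\begin{observation}\label{obs:basic}
The following hold for any sequence of deque operations.
\begin{enumerate}
\item[(i)] An operation does not change the subtree rooted at a key that it does not visit.
\item[(ii)] Adjacent keys on a spine form an arc. In particular, an operation with a link $(a,b,c)$
leaves $b$ under the arc $(a,c)$.
\item[(iii)] An arc lasts until one of its ends is deleted, and meanwhile no key under it is visited.
\item[(iv)] If $x<y$ are in the tree together and $y$ is eventually popped, then $x$ is popped before $y$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) is clear from the description above. For (ii), the keys between a node of the left spine and
its parent form that node's right subtree, and the right spine is symmetric. For (iii), the subtree
under an arc contains neither the smallest nor the largest key, so it is disjoint from both spines. It
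is preserved by (i), and no key is ever inserted between the ends of the arc. For (iv), $x$ must leave
the tree before $y$ does, and it cannot be ejected while $y$ is present.
\end{proof}

A set of keys in the tree is {\em contiguous} if it contains every key of the tree that lies between two
of its members. A contiguous set meets a spine in a segment.

\begin{lemma}\label{lem:middle}
Consider $\ell$ consecutive operations and a set $F$ of keys, none of which they delete. Suppose that the
members of $F$ in the tree are contiguous at all times. Then the number of links of these operations
with middle key in $F$ is at most $2\ell$ plus the number of keys of $F$ that they visit.
\end{lemma}

\begin{proof}
Each operation has at most two links with the middle key in $F$ and another key outside $F$, one at each
end of the segment. After a link with all three keys in $F$, the middle key stays under an arc and is
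not visited by the remaining operations.
\end{proof}

\section{Notation and Interval Chains}\label{sect:not}

Let $A_1(j)=2^j$, and for $d\ge2$ let $A_d(0)=1$ and $A_d(j)=A_{d-1}(A_d(j-1))$. The function
$A(d)=A_d(d)$ is strictly increasing and satisfies $A(d)\ge 2^d$. Define
\[
\alpha(n)=\min\{d\ge1 : A(d)\ge n\}\qquad\mbox{and}\qquad
\alpha^*(n)=\min\{i\ge1 : \alpha^{(i)}(n)\le2\},
\]
where $\alpha^{(i)}$ is the $i$-fold composition. The usual variants of $\alpha$, including the one
in~\cite{Pettie08}, agree up to an additive constant, so they give the same $\alpha^*$ up to a constant
factor.

We write $[k]=\{1,\ldots,k\}$. A {\em triple} consists of three numbers $p<q<r$ in $\mathbb{Z}+\half$.
It {\em splits} a set of integers if the set meets all four of the intervals $(-\infty,p)$, $(p,q)$,
$(q,r)$, and $(r,\infty)$. In the language of~\cite{AKNSS08}, the triple stabs the chain of intervals
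between successive elements of the set.

\begin{lemma}[after Alon et al.~\cite{AKNSS08}]\label{lem:chains}
Let $d\ge1$, $j\ge0$, and $1\le k\le A_d(j)$. There is a family of at most $3dj(k-1)$ triples such that
every $S\subseteq[k]$ with $|S|\ge 2d+3$ is split by one of them.
\end{lemma}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on $j$. If $j=0$ then $k=1$ and there is no such $S$.
Otherwise divide $[k]$ into $k'$ groups of $g=A_d(j-1)$ consecutive integers, the last group possibly
smaller. Note that $g(k'-1)\le k-1$. If $d=1$ then $k'\le2$, and if $d\ge2$ then
$k'\le k\le A_{d-1}(g)$. Take the following triples.
\begin{enumerate}
\item[(a)] Inside each group, the family with parameters $(d,j-1)$. These number at most $3d(j-1)(k-1)$
in total.
\item[(b)] If $d\ge2$, the family with parameters $(d-1,g)$ for $[k']$, treating each group as one
element. These number at most $3(d-1)g(k'-1)\le3(d-1)(k-1)$.
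\item[(c)] For each $z$ that is not last in its group, with $\lambda<\rho$ the half-integers bounding
that group,
\[
(z-\half,\;z+\half,\;\rho),\qquad(\lambda,\;z-\half,\;z+\half),\qquad(\lambda,\;z+\half,\;\rho),
\]
omitting the second if $\lambda=z-\half$. These number at most $3(k-1)$.
\end{enumerate}
The three bounds sum to $3dj(k-1)$.

If $S$ lies in one group it is split by (a), so suppose it does not. If a group contains three elements
of $S$, let $z$ be the middle one. Since $S$ has an element to the right or to the left of this group, it
is split by the first or the second triple in (c). If a group contains two elements $z<z'$ of $S$, and
$S$ has elements on both sides of the group, then $S$ is split by the third triple in (c). In the
remaining case $S$ meets at least $|S|-2\ge2(d-1)+3$ groups. This is impossible if $d=1$, and otherwise
$S$ is split by (b).
\end{proof}

\section{Bounds on Links That Cross Epochs}\label{sect:epochs}

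Throughout this section $d\ge1$ and $B\ge d^4$ are integers, and $E_1,\ldots,E_k$ are consecutive
stretches of at most $B$ operations each, called {\em epochs}, where $k\le A(d)$. If a key $x$ is popped
in one of these epochs, $e(x)$ denotes the index of that epoch. For other keys $e$ is undefined. A link
of $E_i$ is {\em crossing} if its middle key $b$ has $e(b)>i$. Our goal is to show that there are
$O(kB)$ crossing links.

By Observation~\ref{obs:basic}(iv), at any moment $e$ is nondecreasing from left to right on the keys in
the tree, and those with $e(x)>i$ are contiguous. Let $G_i$ be the set of keys with $e(x)>i$ that are in
the tree when $E_i$ begins. It is present and contiguous throughout $E_i$. Let $P_i$ be the sorted list
of the keys of $G_i$ that are visited during $E_i$. A key $b$ is {\em marked} in $P_i$ if $E_i$ has a
link $(a,b,c)$ in which $a$ and $c$ are the two neighbors of $b$ in $P_i$.

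\begin{lemma}\label{lem:path}
At the end of $E_i$, every two neighbors in $P_i$ form an arc. If $M_i$ keys are marked in $P_i$, then
$|P_i|\le2M_i+3B$.
\end{lemma}

\begin{proof}
Let $P$ be the set of keys of $G_i$ visited so far in $E_i$. Consider an operation that visits some keys
of $G_i\setminus P$, which we call {\em new}. By symmetry suppose it is a pop. If $P$ is empty, the new
keys form a segment of the left spine.

Otherwise let $v$ be the largest new key. By Observation~\ref{obs:basic}(i) the subtree of $v$ has not
changed since $E_i$ began. It contains no key of $P$, because a visit to such a key would also have been
a visit to $v$. So $v$ has a parent $u$, and since the subtree of $v$ consists of all keys smaller than
$u$, we have $v<u\le\min P$. Thus $u\in G_i$. As $u$ is visited but not new, $u=\min P$. The new keys
together with $\min P$ therefore form a segment of the left spine.

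It follows that $P$ grows only at its ends, and that neighbors in $P_i$ are precisely the adjacent pairs
in these segments. Each such pair forms an arc, which lasts through $E_i$. If a segment has $w$ keys
then it contains at least $(w-3)/2$ links, whose middle keys are new and marked. So an operation adds at
most three more keys to $P$ than twice the number of marked keys it adds. Summing over the operations
of $E_i$ gives the bound.
\end{proof}

Set $t=16(d+1)$. Cut each $P_i$ into {\em pieces} of $t$ consecutive keys, the last piece possibly
shorter. The {\em signature} of a piece of $P_i$ is the set of values $e(b)$, where $b$ ranges over its
keys that are marked in $P_i$. A signature is a subset of $[k]$.

\begin{lemma}\label{lem:triple}
A triple $p<q<r$ splits the signatures of at most $t$ pieces.
\end{lemma}

\begin{proof}
Consider the pieces whose signatures it splits. Call $E_i$ {\em early} if $i<p$. Each of these pieces has
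a key with $e(x)<p$, so it comes from an early epoch. No two come from the same epoch, since two pieces
of one list cannot both have values of $e$ on both sides of $q$. Let $X$ be the earliest of them. From
each of the pieces $Y$, including $X$, choose a marked key $b_Y$ with $q<e(b_Y)<r$. We show that the keys
$b_Y$ are distinct members of $X$, which suffices because $|X|\le t$. We use the fact that an arc whose
ends both have $e>p$, once formed, lasts through all the remaining early epochs.

Let $Y\ne X$. The piece $X$ has keys $x$ and $x'$ with $p<e(x)<q$ and $e(x')>r$. Both are still in the
tree during the epoch of $Y$, so $x<b_Y<x'$. By Lemma~\ref{lem:path}, successive keys of $X$ from $x$ to
$x'$ form arcs throughout that epoch. Since $b_Y$ is visited, it is under none of these arcs, so
$b_Y\in X$. Next take any of the pieces $Y$, and let $(a,b_Y,c)$ be the link that marks $b_Y$. The piece
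$Y$ has a key $y$ with $p<e(y)<q$, and $a$ is the predecessor of $b_Y$ in its list, so $y\le a$ and
$e(a)>p$. The arc $(a,c)$ therefore prevents $b_Y$ from being visited in any later early epoch. Hence no
later piece chooses the same key.
\end{proof}

\begin{lemma}\label{lem:level}
The number of crossing links is $O(kB)$, where the constant is absolute.
\end{lemma}

\begin{proof}
Let $L=\sum_i|P_i|$ and $M=\sum_iM_i$. Apply Lemma~\ref{lem:middle} to $E_i$, with $F$ the set of keys
having $e(x)>i$. A visited key of $F$ either belongs to $P_i$ or is inserted during $E_i$, so $E_i$ has
at most $|P_i|+3B$ crossing links. It remains to show that $L=O(kB)$. By Lemma~\ref{lem:path},
$L\le2M+3kB$. We bound $M$ by dividing the marks into three kinds.

Call a mark on $b$ in $P_i$ {\em local} if the neighbors $a,c$ of $b$ in $P_i$ satisfy $e(a)=e(b)=e(c)$.
In this case the arc $(a,c)$ prevents $b$ from being visited again before epoch $e(b)$, so $b$ belongs to
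no later list. Thus each key receives at most one local mark. At most $kB$ keys are popped in the $k$
epochs, so there are at most $kB$ local marks.

Call a piece {\em wide} if its signature has at least $2d+3$ elements. By Lemma~\ref{lem:chains} with
$j=d$, there is a family of at most $3d^2k$ triples that splits the signature of every wide piece. By
Lemma~\ref{lem:triple} there are at most $3d^2kt$ wide pieces, and they hold at most $3d^2kt^2$ marks.

In any piece, among the marked keys with a given value of $e$, all but the first and the last have local
marks. So a piece that is not wide holds at most $2(2d+2)=t/4$ marks that are not local. There are at
most $L/t+k$ pieces in all. Altogether,
\[
L\;\le\;2M+3kB\;\le\;2\left(kB+3d^2kt^2+\frac{L+kt}{4}\right)+3kB .
\]
This rearranges to $L\le10kB+12d^2kt^2+kt$, which is $O(kB)$ because $t\le32d$ and $d^4\le B$.
\end{proof}

\section{The Total Cost of Deque Operations}\label{sect:deque}

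\begin{theorem}\label{thm:main}
Any sequence of $m$ pushes, pops, injects, and ejects, applied to an arbitrary $n$-node splay tree, takes
$O(n+m\alpha^*(m))$ time. In particular it takes $O((m+n)\alpha^*(m+n))$ time.
\end{theorem}

\begin{proof}
We classify links by whether the middle key is eventually popped, eventually ejected, or never deleted.
There are at most $n+m$ keys that are never deleted, and those in the tree are always contiguous. By
Lemma~\ref{lem:middle} they are the middle keys of at most $n+3m$ links. The other two classes are mirror
images, so it suffices to count the links whose middle key is popped.

Define
\[
B_0=1,\qquad d_i=\lfloor B_i^{1/4}\rfloor,\qquad B_{i+1}=B_i\cdot A(d_i),
\]
and let $s$ be least with $B_s\ge m$. For $0\le i\le s$, cut the sequence into {\em level-$i$ epochs} of
$B_i$ operations, the last possibly shorter. Level-$0$ epochs are single operations, the level-$s$ epoch
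is the whole sequence, and each level-$(i+1)$ epoch consists of at most $A(d_i)$ level-$i$ epochs.

Consider a link and the later operation that pops its middle key. For some $i<s$ they lie in the same
level-$(i+1)$ epoch but in different level-$i$ epochs. The link is then crossing with respect to the
division of that level-$(i+1)$ epoch into level-$i$ epochs. Apply Lemma~\ref{lem:level}, with $d=d_i$ and
$B=B_i$, to every level-$(i+1)$ epoch. Since $B_i<m$, the number of links counted at level $i$ is
$O(\lceil m/B_i\rceil B_i)=O(m)$. The total over all levels is $O(sm)$.

Finally we bound $s$. The $B_i$ are increasing and $B_{i+1}\ge A(d_i)\ge2^{d_i}$. So for all $i$ beyond
an absolute constant,
\[
d_{i+1}\;\ge\;\lfloor2^{d_i/4}\rfloor\;\ge\;(d_i+1)^4\;>\;B_i .
\]
For such $i$ we have $B_{i+2}\ge A(B_i)$, and hence $\alpha(B_{i+2})\ge B_i$. Starting from $m>B_{s-1}$,
each application of $\alpha$ thus descends at most two levels until a constant level is reached.
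Therefore $s\le2\alpha^*(m)+O(1)$.
\end{proof}

\section{Conclusion}

The proof uses two properties of splaying: subtrees off the search path are left intact, and the search
path is halved. The first makes arcs persistent. The second provides enough links among neighboring
keys. Together they show that one level of epochs costs $O(m)$, even when it spans an Ackermann-sized
range of time scales.

We have not proved the deque conjecture. The factor $\alpha^*(m)$ is simply the number of levels, and at
each level we allow a constant charge per operation and one local mark per key. To reach a linear bound
along these lines one would have to show that these charges cannot all be incurred at many levels at once.

\end{document}
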